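# The number of images needed to read out an atomtronic quantum interference device

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current in an atomtronic quantum interference device (AQUID) can be seen in averaged self-heterodyne correlations, as Haug *et al.* showed numerically for a few atoms. We bound the number of images that the readout needs, for rings of any size. With a strong reference condensate, $S$ images distinguish neighbouring winding numbers with error at most $e^{-S\kappa^2/10}$, where $\kappa$ is the contrast of two momentum occupations. This holds for every repulsion, barrier and detection efficiency. In the clean superfluid $\kappa$ stays finite even when the condensate fraction vanishes. Time-of-flight noise cannot tell a superposition of currents from a mixture, but a size-independent number of ideal in-situ images can. We then find the optimal scaling for imperfect images. For hard-core bosons on $M$ sites at the degeneracy point, away from half filling, $\Theta(M)$ images are necessary and sufficient, for every barrier height and all nonzero loss and false-count rates.

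## I. Introduction

A ring of ultracold bosons with a weak link and an effective flux is the matter-wave analogue of an rf-SQUID. Near half a flux quantum, two of its current states can form a qubit [1,2]. In experiments the current is detected by releasing the ring together with a reference condensate and imaging the resulting spirals [3].

Haug *et al.* [4] extended this self-heterodyne protocol to the Bose-Hubbard regime. For seven atoms, they found that the spirals are absent from the mean density but survive in the density-density covariance. They also showed that the time-of-flight noise at zero momentum separates a NOON state from a product of single-atom superpositions. Later work treated fermions, and modelled single shots by fixing all but one of the atomic coordinates [5]; see Ref. [6] for a review. Momentum counting statistics are known in Luttinger theory and in the Tonks-Girardeau gas [7]. Superpositions of currents in that gas survive the loss of one atom [2], and coherent oscillations have been proposed to detect them [2,8].

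To our knowledge, none of these works bounds the error probability of the readout, or determines how many runs a large, strongly correlated ring requires. In this paper we obtain two such results.

1. For the current, we prove an error bound for self-heterodyne detection that is uniform in the size, the repulsion and the barrier (Theorem 1).
2. For the coherence, we prove matching upper and lower bounds on the number of imperfect in-situ images in the hard-core limit (Theorem 2). The lower bound covers every way of analysing the images.

Section II introduces the model and Sec. III the detection schemes. The results are stated in Sec. IV and discussed in Sec. V. The appendices contain the proofs.

## II. The device

We consider $N$ bosons on $M\ge3$ sites, with a barrier at site 0:

$$
H(\Omega)=\Lambda\hat n_0+\sum_{j=0}^{M-1}\Big[\frac U2\hat n_j(\hat n_j-1)-J\big(e^{2\pi i\Omega/M}a^\dagger_{j+1}a_j+\text{h.c.}\big)\Big]. \tag{1}
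$$

Here $J>0$, $\Lambda\ge0$ and $0\le U\le\infty$, with $N<M$ if $U=\infty$. The twist operator [9]

$$
T=\exp\Big(\frac{2\pi i}{M}\sum_j j\,\hat n_j\Big) \tag{2}
$$

satisfies $TH(\Omega)T^\dagger=H(\Omega+1)$. By the Perron-Frobenius theorem, the ground state $\Psi_0$ of $H(0)$ is unique and has positive amplitudes. The state with winding number $\ell$ is $\Psi_\ell=T^\ell\Psi_0$, the ground state at $\Omega=\ell$.

We define the angular momentum modes and their occupations,

$$
b_k=\frac1{\sqrt M}\sum_je^{-2\pi ikj/M}a_j,\qquad N_k=\langle\Psi_0|b_k^\dagger b_k|\Psi_0\rangle .
$$

Positivity gives $N_k=N_{-k}<N_0$ for $k\neq0$. Also $T^\dagger b_kT=b_{k-1}$.

For a weak barrier, we take the qubit to be spanned by $\Psi_0$ and $\Psi_1$ at $\Lambda=0$. These are exactly the states that cross at $\Omega=\frac12$ when $U=\infty$, and also at any repulsion in the continuum limit, by Galilean invariance. At $U=0$, $(\Psi_0+\Psi_1)/\sqrt2$ is the NOON state.

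## III. Detection of the current states

### A. Self-heterodyne images

The sites lie at $\mathbf r_j$ on a circle of radius $R$. A reference condensate, in a Fock state of $N_{\rm ref}$ atoms, lies at $\mathbf r_c$. We take all $M+1$ orbitals to be translates of one function $w$, supported in a disc of radius $s$.

With $\mathbf d_j=\mathbf r_j-\mathbf r_c$, we assume that the $2M+1$ points $0,\pm\mathbf d_j$ are at least $2s$ apart. For a central reference, this holds if $M$ is odd and $s\le R\sin(\pi/2M)$. For even $M$, the reference can be placed outside the ring.

The atoms, of mass $m$, expand without interaction for a time $t$. Each is then detected with probability $\eta$. From one image we compute

$$
\zeta_j=\frac{1}{\eta v_j\sqrt{N_{\rm ref}}}\sum_{\text{detected atoms}}e^{i\mathbf q_j\cdot\mathbf r},\qquad
z_k=\frac1{\sqrt M}\sum_je^{-2\pi ikj/M}\zeta_j , \tag{3}
$$

where $\mathbf q_j=m\mathbf d_j/\hbar t$. The constant $v_j$, defined in Appendix A, has modulus $|\int|w|^2e^{i\mathbf q_j\cdot\mathbf x}d^2x|$, which we assume to be nonzero. It tends to one at long times. For a nearly Gaussian orbital of width $\sigma$ and a central reference, $|v_j|\simeq e^{-\tau^2/4t^2}$, where $\tau=mR\sigma/\hbar$ is the time scale of Ref. [4].

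Reading a field from Fourier components of fringes is a familiar idea [10]. We need its precise form for the ring.

**Lemma 1.** *For any $N$-atom state of the ring, $(\zeta_j)$ converges in distribution as $N_{\rm ref}\to\infty$. The limit has a density, and for complex $\xi$*

$$
\mathbb E\,e^{\xi\bar z_k-\bar\xi z_k}=e^{-\nu|\xi|^2}\sum_{p=0}^N\frac{(-|\xi|^2)^p}{(p!)^2}\langle b_k^{\dagger p}b_k^p\rangle ,\qquad \nu=\frac1M\sum_j\frac1{\eta|v_j|^2}. \tag{4}
$$

We work in this strong-reference limit throughout. In particular, $\mathbb E|z_k|^2=\langle b_k^\dagger b_k\rangle+\nu$. This mean is a Fourier component of the density-density correlator studied in Ref. [4]. Equation (4) also gives its shot-to-shot fluctuations.

### B. In-situ images

An ideal in-situ image gives every $\hat n_j$. To model an imperfect one, we let each atom be lost with probability $1-\eta$. A site that retains an atom appears bright. Any other site appears bright with a false-count probability $\delta$. All these events are independent.

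## IV. Results

### A. Readout of the current

The obstacle to an error bound is that the fluctuations of $|z_k|^2$ involve many-body correlators, which are unknown at general $U$. A Lee-Yang argument bounds all of them by a single occupation number.

**Lemma 2.** *For all $N,M,U,\Lambda$, the polynomial*

$$
P(y)=\sum_p\frac{y^p}{(p!)^2}\langle\Psi_0|b_0^{\dagger p}b_0^p|\Psi_0\rangle
$$

*has only real negative zeros. Moreover, for all $k$ and $p$,*

$$
\langle\Psi_0|b_k^{\dagger p}b_k^p|\Psi_0\rangle\le p!\,N_0^p. \tag{5}
$$

We define the contrast

$$
\kappa=\frac{N_0-N_1}{N_0+\nu}\in(0,1). \tag{6}
$$

**Theorem 1.** *Let the ring be in $\Psi_\ell$ or $\Psi_{\ell+1}$. Sum $|z_\ell|^2-|z_{\ell+1}|^2$ over $S$ independent images, and answer $\ell$ if the sum is positive and $\ell+1$ otherwise. For all $N,M,U,\Lambda$ and $\eta>0$, the error probability obeys*

$$
P_{\rm err}\le e^{-S\kappa^2/10}. \tag{7}
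$$

*For a single image, we also have*

$$
P_{\rm err}\le3(1-\kappa)^{1/51}. \tag{8}
$$

*If $\ell$ is completely unknown, choosing the $k$ with the largest summed $|z_k|^2$ fails with probability at most $(M-1)e^{-S\kappa_*^2/10}$. Here $\kappa_*$ is given by Eq. (6) with $N_1$ replaced by $\max_{k\ne0}N_k$.*

The theorem is unconditional, and $\kappa$ can itself be measured. To evaluate $\kappa$ for a large ring without a barrier, we quote the standard Luttinger-liquid asymptotics [11],

$$
\langle a_i^\dagger a_j\rangle\propto\Big|\sin\frac{\pi(i-j)}M\Big|^{-1/2K},
$$

where $K\ge1$ in the Bose-Hubbard superfluid. Its Fourier transform gives $N_0\propto N^{1-1/2K}$ and $N_1/N_0\to1/(4K-1)$. At $K=1$ the ratio $1/3$ agrees with the exact solution of the Tonks-Girardeau gas [12]. At fixed $\nu$, therefore,

$$
\kappa\to\frac{4K-2}{4K-1}\ge\frac23 .
$$

So $S\ge23\ln(1/\epsilon)$ images give an error below $\epsilon$ on all sufficiently large rings. This is true at any fixed efficiency, although the condensate fraction $N_0/N$ tends to zero.

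The exponent in Eq. (8) is far too small for numerical estimates. The bound shows that the error of one image vanishes whenever $\kappa\to1$, with no condition on the condensate fraction.

### B. Readout of the coherence with ideal images

Let $\Lambda=0$, and suppose that $M$ does not divide $2N$. Rotating the ring by one site leaves $\Psi_0$ invariant and multiplies $T$ by $e^{\mp2\pi iN/M}$. Thus $\Psi_0$, $\Psi_1$ and $\Psi_2$ have different quasi-momenta.

The time-of-flight signal at zero momentum measures $b_0^\dagger b_0$, which commutes with the rotation. Its whole distribution, including the noise used in Ref. [4], is therefore the same for $(\Psi_0+\Psi_1)/\sqrt2$ and for the equal mixture of $\Psi_0$ and $\Psi_1$. The analogous problem for double wells is discussed in Ref. [13].

The operator $T$ removes this ambiguity. It is diagonal in the occupation numbers, so each ideal image gives one value of it.

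**Proposition.** *For any qubit state $\rho=\sum_{a,b=0,1}\rho_{ab}|\Psi_a\rangle\langle\Psi_b|$ and any $U$,*

$$
\rho_{01}=\langle T\rangle,\qquad \rho_{00}-\rho_{11}=\frac{\mathbb E(|z_0|^2-|z_1|^2)}{N_0-N_1}. \tag{9}
$$

*With $S$ images of each kind, the mean-square errors are at most $1/S$ and $4/(\kappa^2S)$, respectively.*

*Proof.* We have $\langle\Psi_b|T|\Psi_a\rangle=\langle\Psi_0|T^{1+a-b}|\Psi_0\rangle$, which vanishes unless $(a,b)=(0,1)$. Each measured value of $T$ has modulus one, which gives the first error bound.

The operators in Eq. (4) commute with the rotation, so the law of each $z_k$ depends only on $\rho_{00}$ and $\rho_{11}$. The second identity follows from $N_1=N_{-1}$. By Eq. (C1) below,

$$
\mathbb E(|z_0|^2-|z_1|^2)^2\le\mathbb E|z_0|^4+\mathbb E|z_1|^4\le4(N_0+\nu)^2.\qquad\square
$$

Every rotation-invariant density matrix has $\langle T\rangle=0$. A nonzero value thus certifies coherence between quasi-momentum sectors, with no assumption about the prepared state.

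### C. Readout of the coherence with imperfect images

Let $S_*$ be the smallest number of imperfect in-situ images for which some test distinguishes two given states, with error at most $1/4$ for each.

For a NOON state, the loss of any atom erases the coherence [14]. After loss, its trace distance from the mixture is $\eta^N/2$, so $S_*\ge\eta^{-N}$. Strong repulsion reduces this exponential cost to a linear one, and the linear cost is optimal.

**Theorem 2.** *Let $U=\infty$ and $\Omega=\frac12$, and fix $0<\eta<1$ and $0<\delta<1$. Let $N/M\to f\in(0,1)$ with $f\ne\frac12$. There are constants $c_1,c_2>0$, depending only on $\eta$ and $\delta$, such that for all large $M$ and every $\Lambda>0$,*

$$
c_1M\le S_*\le c_2M . \tag{10}
$$

*This holds for distinguishing the ground state from the first excited state, and for distinguishing either one from their equal mixture.*

As $\Lambda\to0$, the two eigenstates become $(\Psi_0\pm\Psi_1)/\sqrt2$, and their mixture becomes the incoherent mixture of currents. By the Proposition, ideal images then solve the problem in a size-independent number of runs. Arbitrarily small fixed error rates change this scaling to $\Theta(M)$.

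The upper bound is attained by measuring the Friedel oscillation of the density. The lower bound says that no many-body observable can improve on this by more than a constant factor. It rests on the following general inequality, in which $h^2(P,P')=\sum(\sqrt P-\sqrt{P'})^2$ is the squared Hellinger distance.

**Lemma 3.** *Take any Slater determinant on a finite set of sites, and add one particle in a normalized orbital $\phi$ orthogonal to the occupied ones. The laws $P$ and $P'$ of the imperfect image before and after the addition satisfy*

$$
h^2(P,P')\le A\sum_x|\phi_x|^4, \tag{11}
$$

*where $A<\infty$ depends only on $\eta,\delta\in(0,1)$.*

## V. Discussion

*Interferometric detection.* Theorem 1 turns the averaged spiral of Ref. [4] into a decision rule with a guaranteed error. Its proof needs no truncation of the Wannier basis and no restriction to few atoms. It assumes a strong reference, separated orbitals and free expansion, and it concerns the integer-flux states $\Psi_\ell$. The limiting value of $\kappa$ is taken from Refs. [11,12] and is not proved here.

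*Degeneracy point.* Theorem 2 treats the exact eigenstates at half flux for every barrier. Lemma 3 identifies the source of the cost: the two states differ in one orbital, which is spread over the whole ring. If one manipulates the hard-core gas with on-site potentials before imaging, a size-independent cost is possible only by concentrating a finite part of the differing orbitals on a few sites.

*Macroscopic quantum coherence.* With ideal in-situ images, the full qubit state is accessible at a cost governed by $\kappa$ alone. With imperfect images, the coherence costs at least exponentially many runs for NOON states and linearly many for hard-core bosons. This quantifies, for errors on a finite fraction of the atoms, the robustness found in Ref. [2] for one lost atom.

We have not determined the optimal cost at intermediate $U$. The lower bound is also open for pure loss, $\delta=0$, where the upper bound still holds. Our constant $A$ is very large, so Eq. (10) fixes the scaling but gives no practical prefactor.

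## Appendix A: Statistics of a self-heterodyne image

We prove Lemma 1. Measuring $e^{i\mathbf q_j\cdot\mathbf r}$ after the expansion amounts to measuring, on the initial state,

$$
W_j=\exp(i\mathbf q_j\cdot\mathbf r+i\mathbf d_j\cdot\mathbf p/\hbar).
$$

This operator translates a wave function by $-\mathbf d_j$ and multiplies it by a phase. Set $v_j=\langle w_c|W_j|w_j\rangle$. The separation of the supports gives

$$
\langle w_c|W_j|w_l\rangle=v_j\delta_{jl},\qquad \langle w_c|W_j^\dagger W_l|w_c\rangle=\delta_{jl},
$$

$$
\langle w_l|W_j|w_c\rangle=\langle w_c|W_j|w_c\rangle=\langle w_c|W_jW_l|w_c\rangle=0 .
$$

Define the anti-Hermitian one-body operator

$$
Z=\frac1{\eta\sqrt{N_{\rm ref}}}\sum_j\Big(\frac{\xi_jW_j^\dagger}{\bar v_j}-\frac{\bar\xi_jW_j}{v_j}\Big).
$$

After averaging over the detection events, $\mathbb E\exp\sum_j(\xi_j\bar\zeta_j-\bar\xi_j\zeta_j)$ is the expectation of $B=1+\eta(e^Z-1)$ acting on every atom. This equals

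$$
\Big\langle:\exp\sum_{a,b}(B_{ab}-\delta_{ab})a_a^\dagger a_b:\Big\rangle .
$$

Because of the normal ordering, only the $M+1$ occupied orbitals contribute. With $\nu_j=1/(\eta|v_j|^2)$, expanding $e^Z$ gives

$$
B_{cc}=1-\frac{\sum_j\nu_j|\xi_j|^2}{N_{\rm ref}}+O(N_{\rm ref}^{-3/2}),\qquad B_{jl}=\delta_{jl}+O(N_{\rm ref}^{-1/2}),
$$

$$
B_{jc}=\frac{\xi_j}{\sqrt{N_{\rm ref}}}+O(N_{\rm ref}^{-1}),\qquad B_{cj}=-\frac{\bar\xi_j}{\sqrt{N_{\rm ref}}}+O(N_{\rm ref}^{-1}).
$$

In the Fock state of the reference, the terms containing $B_{jc}$ and $B_{cj}$ must occur equally often, say $p\le N$ times each. They then carry the factor

$$
\frac{N_{\rm ref}!}{(N_{\rm ref}-p)!}\,\frac{B_{cc}^{N_{\rm ref}-p}}{(p!)^2}.
$$

The characteristic function therefore converges to

$$
e^{-\sum_j\nu_j|\xi_j|^2}\sum_{p=0}^N\frac{(-1)^p}{(p!)^2}\Big\langle\Big(\sum_j\xi_ja_j^\dagger\Big)^p\Big(\sum_j\bar\xi_ja_j\Big)^p\Big\rangle .
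$$

This is a Gaussian times a polynomial. Lévy's theorem gives convergence in distribution, and the limit has a bounded density and all moments. Choosing $\xi_j=\xi e^{2\pi ikj/M}/\sqrt M$ yields Eq. (4). $\square$

## Appendix B: Moments of the mode occupations

We prove Lemma 2. The method is that of Lieb and Sokal [15], and the step from zeros to moments follows Newman [16]. Related zero-free properties of quantum spin states appear in Ref. [17].

Write a state as $\psi(a_0^\dagger,\dots,a_{M-1}^\dagger)|0\rangle$, so that $a_j$ acts on the polynomial $\psi(x)$ as $\partial_j$. Call a polynomial *stable* if it is nonzero whenever all $\operatorname{Re}x_j>0$. By Hurwitz's theorem, a nonzero limit of stable polynomials of bounded degree is stable.

*The ground state is stable.* Each term of $H(0)$ preserves stability in imaginary time.

- The hopping and all terms linear in $\hat n_j$ act as $\psi(x)\mapsto\psi(Fx)$, where $F$ has nonnegative entries and a positive diagonal. Such an $F$ maps the product of right half-planes into itself.
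- For the repulsion, fix all variables but $x_j$ in the right half-plane. The roots in $x_j$ have nonpositive real part, so $\operatorname{Re}(\partial_j\psi/\psi)\ge0$ for $\operatorname{Re}x_j>0$. Hence, for $\epsilon>0$,
$$
(1+\epsilon\hat n_j)\psi=\epsilon x_j\psi\Big(\frac1{\epsilon x_j}+\frac{\partial_j\psi}{\psi}\Big)\ne0 .
$$
With $\epsilon=\sqrt{2u/p}$, the operators $[(1+\epsilon\hat n_j)e^{-\epsilon\hat n_j}]^p$ tend to $e^{-u\hat n_j^2}$ as $p\to\infty$. So $e^{-u\hat n_j^2}$ preserves stability for $u\ge0$, a classical fact going back to Laguerre.

By the Trotter formula, $e^{-tH(0)}(\sum_jx_j)^N$ is stable. After normalization it converges, as $t\to\infty$, to the polynomial $\psi$ of $\Psi_0$. The case $U=\infty$ follows by one more limit.

*Zeros of $P$.* We use the Lieb-Sokal lemma [15]: if $f$ and $g$ are stable polynomials, then $f(\partial)g$ is stable or identically zero.

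Let $\mathbf 1=(1,\dots,1)$ and $\operatorname{Re}\lambda'>0$. Take $f(x)=\psi(x+\lambda'\mathbf 1)$ and $g=\psi$. The part of $f(\partial)g$ of degree $N$ is $\lambda'^N\psi(\mathbf 1)\psi(x)\neq0$, so $f(\partial)g$ is stable.

We evaluate it at $x=\lambda\mathbf 1$ with $\operatorname{Re}\lambda>0$. For real polynomials, $[f_1(\partial)f_2](0)$ is the Fock inner product, and it vanishes for homogeneous polynomials of different degrees. Taylor expansion in $\lambda$ and $\lambda'$ then gives

$$
0\ne\sum_p\frac{(\lambda\lambda')^p}{(p!)^2}\Big\|\Big(\sum_ja_j\Big)^p\Psi_0\Big\|^2=P(M\lambda\lambda').
$$

The product $\lambda\lambda'$ covers the complex plane apart from $(-\infty,0]$, and $P(0)=1$. Consequently

$$
P(y)=\prod_i(1+y/y_i),\qquad y_i>0,\qquad\sum_i1/y_i=N_0. \tag{B1}
$$

*Moments.* The coefficient of $y^p$ in Eq. (B1) is at most $N_0^p/p!$, which proves Eq. (5) for $k=0$. Since $\Psi_0$ has positive amplitudes, the triangle inequality gives $\|b_k^p\Psi_0\|\le\|b_0^p\Psi_0\|$ for all $k$. $\square$

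## Appendix C: Error of the current readout

We prove Theorem 1. Set $\bar N=N_0+\nu$. By Eq. (4), the phase of $z_k$ is uniform, so the left side of that equation is

$$
\mathbb EJ_0(2|\xi||z_k|)=\sum_p\frac{(-|\xi|^2)^p}{(p!)^2}\mathbb E|z_k|^{2p}.
$$

Comparing coefficients and using Eq. (5), we find in every state $\Psi_\ell$

$$
\mathbb E|z_k|^{2p}\le(p!)^2\sum_{l=0}^p\frac{\nu^{p-l}N_0^l}{(p-l)!\,l!}=p!\,\bar N^p. \tag{C1}
$$

### 1. Several images

Let $z$ be the amplitude of the correct mode and $z'$ that of the competing mode. The variable $D=(|z|^2-|z'|^2)/\bar N$ has mean $\kappa$. Since $|D|^p\le(|z|^{2p}+|z'|^{2p})/\bar N^p$, Eq. (C1) gives $\mathbb E|D|^p\le2\,p!$. For $\lambda=\kappa/5$,

$$
\mathbb Ee^{-\lambda D}\le1-\lambda\kappa+\frac{2\lambda^2}{1-\lambda}\le1-\frac{\kappa^2}{10}.
$$

Markov's inequality for $S$ independent copies proves Eq. (7). A union bound over the $M-1$ competing modes proves the last claim of the theorem.

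### 2. One image

Let $X=|z|^2/\bar N$, with distribution function $F$. By Eqs. (4) and (B1),

$$
\chi(\lambda):=\mathbb EJ_0(2\sqrt{\lambda X})=e^{-a\lambda}\prod_i\Big(1-\frac\lambda{\lambda_i}\Big),
$$

with $a>0$, $\lambda_i>0$ and $a+\sum_i1/\lambda_i=1$. We show that this forces

$$
F(x)\le2x^c,\qquad c=1/50. \tag{C2}
$$

Since $X$ has a bounded density, $F(x)/x^c$ attains its maximum at some $x_*>0$. Put $F_*=F(x_*)$. We use the standard bounds

$$
1-y\le J_0(2\sqrt y),\qquad |J_0(2\sqrt y)|\le\min(1,y^{-1/4}).
$$

For $\lambda x_*\le1$, the event $X\le x_*$ contributes between $F_*(1-\lambda x_*)$ and $F_*$ to $\chi(\lambda)$. For the event $X>x_*$, we integrate by parts and use $F(x)\le F_*(x/x_*)^c$. Its contribution has modulus at most

$$
F_*\Big[\frac{(\lambda x_*)^{-c}}{1-4c}-1\Big].
$$

Set $\lambda_*=1/(400x_*)$. On $[\lambda_*,25\lambda_*]$ the bracket is below $0.23$ and $\lambda x_*\le1/16$. Therefore $0.7F_*\le\chi\le1.23F_*$ on this interval.

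Suppose that $\chi$ has a zero $\lambda_1<\lambda_*$. By the product formula, $\ln[\chi(\lambda)/(\lambda-\lambda_1)]$ is concave on the interval. Then

$$
\frac{\chi(13\lambda_*)^2}{\chi(\lambda_*)\chi(25\lambda_*)}\ge\frac{(13\lambda_*-\lambda_1)^2}{(\lambda_*-\lambda_1)(25\lambda_*-\lambda_1)}\ge\frac{169}{25}.
$$

The left side is at most $(1.23/0.7)^2<4$, a contradiction.

All zeros thus exceed $\lambda_*$, which gives $0.7F_*\le\chi(\lambda_*)\le e^{-\lambda_*}$. It follows that

$$
F_*/x_*^c\le(400\lambda_*)^ce^{-\lambda_*}/0.7<2,
$$

which is Eq. (C2).

Finally, $\mathbb E|z'|^2/\bar N=1-\kappa$. Hence $P_{\rm err}\le2x^c+(1-\kappa)/x$ for every $x>0$. The choice $x=(1-\kappa)^{50/51}$ gives Eq. (8). $\square$

## Appendix D: Imperfect images of a Slater determinant

We prove Lemma 3 by revealing the sites one at a time, in the spirit of stochastic localization [18].

A random binary pattern $Y$ is *determinantal* with kernel $C$ if $\mathbb E\prod_{x\in V}Y_x=\det C_V$ for every set $V$ of sites. The occupations of a Slater determinant have this form, with $C$ the projector $\Pi$ onto the occupied orbitals [19].

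Our detector shows an empty site as bright with probability $\delta$, and an occupied one with probability $\delta+\gamma$, where $\gamma=(1-\delta)\eta$. Expanding the determinant shows that the image is determinantal with kernel $\delta+\gamma\Pi$.

*Step 1: a better detector.* Let $\theta=\min(\delta,1-\delta-\gamma)>0$. Our detector is equivalent to the following procedure. With probability $\theta$, a site is erased and replaced by a fair coin. Otherwise it is read by a better detector, with bright probabilities

$$
\frac{\delta-\theta/2}{1-\theta}\quad\text{and}\quad\frac{\delta+\gamma-\theta/2}{1-\theta},
$$

both of which lie in $[\theta/2,1-\theta/2]$.

Let $Y$ now denote the record of the better detector. Its kernels before and after adding the particle are $C$ and $C+\varphi\varphi^\dagger$, where $\varphi=\sqrt{\gamma/(1-\theta)}\,\phi$ and so $|\varphi_x|\le|\phi_x|$.

Random processing cannot increase $h$. It therefore suffices to compare the laws of $(V,Y_V)$, where $V$ is the set of unerased sites. We generate $V$ by revealing each site at an independent exponential time of rate one, stopping at $t_*=\ln(1/\theta)$. All expectations below refer to the kernel $C$.

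*Step 2: revealing a site.* Put $E_V=\operatorname{diag}(1-Y_x)_{x\in V}$. By inclusion-exclusion, the pattern $Y_V$ has probability $|\det(C_V-E_V)|$, with a sign fixed by the pattern. This probability is positive, so $G=(C_V-E_V)^{-1}$ exists. With $\bar V$ the complement of $V$, define

$$
L=1+\varphi_V^\dagger G\varphi_V,\qquad \tilde C=C_{\bar V}-C_{\bar VV}GC_{V\bar V},\qquad\tilde\varphi=\varphi_{\bar V}-C_{\bar VV}G\varphi_V .
$$

The matrix determinant lemma shows that $L$ is the likelihood ratio of the two laws.

The Schur complement $\tilde C$ is the Hermitian kernel of the remaining sites, conditioned on $Y_V$. The principal minors of $\tilde C$ and of $1-\tilde C$ are probabilities, so $0\le\tilde C\le1$. In particular,

$$
\sum_x|\tilde C_{xy}|^2\le1\quad\text{for every }y. \tag{D1}
$$

The conditional probability $p=\tilde C_{yy}$ is an average of the two bright probabilities, so it lies in $[\theta/2,1-\theta/2]$.

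When site $y$ is revealed, one more Schur complement gives

$$
L\mapsto L+\omega|\tilde\varphi_y|^2,\qquad \tilde\varphi_x\mapsto\tilde\varphi_x-\omega\,\tilde C_{xy}\tilde\varphi_y . \tag{D2}
$$

Here $\omega=1/p$ with probability $p$, and $\omega=-1/(1-p)$ otherwise. Thus $\omega$ has conditional mean zero and $|\omega|\le b:=2/\theta$.

*Step 3: growth of the fourth moment.* Let $Q=\sum_{x\notin V}|\tilde\varphi_x|^4$. For a complex number $a$ and a centred complex variable $\epsilon$, expanding the fourth power gives

$$
\mathbb E|a+\epsilon|^4\le|a|^4+8|a|^2\mathbb E|\epsilon|^2+3\mathbb E|\epsilon|^4 .
$$

We apply this to Eq. (D2) and discard the decrease of $Q$ due to removing $y$:

$$
\frac{d}{dt}\mathbb EQ\le\mathbb E\sum_{x,y\notin V}\Big(8b^2|\tilde C_{xy}|^2|\tilde\varphi_x|^2|\tilde\varphi_y|^2+3b^4|\tilde C_{xy}|^4|\tilde\varphi_y|^4\Big)\le11b^4\,\mathbb EQ .
$$

The last step uses Eq. (D1) and $2|\tilde\varphi_x|^2|\tilde\varphi_y|^2\le|\tilde\varphi_x|^4+|\tilde\varphi_y|^4$. The number of sites has dropped out.

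Equation (D2) also gives $\frac d{dt}\mathbb EL^2\le b^2\,\mathbb EQ$. Initially $L=1$ and $Q\le\sum_x|\phi_x|^4$. Integrating both inequalities up to $t_*$, we obtain

$$
h^2\le\mathbb E(\sqrt L-1)^2\le\mathbb EL^2-1\le\theta^{-11b^4}\sum_x|\phi_x|^4 .
$$

This is Eq. (11), with $A=\theta^{-176/\theta^4}$. $\square$

## Appendix E: Hard-core bosons at the degeneracy point

We prove Theorem 2.

*Orbitals.* A gauge transformation moves the flux onto one link, and the Jordan-Wigner transformation maps the bosons to free fermions. Neither changes the occupation numbers. At $\Omega=\frac12$ the orbitals obey

$$
-J(\phi_{x+1}+\phi_{x-1})+\Lambda\delta_{x0}\phi_x=\varepsilon\phi_x,\qquad\phi_{x+M}=(-1)^N\phi_x .
$$

At $\Lambda=0$ the wave numbers are $\pm\pi l/M$ with $l\equiv N \pmod 2$. Exactly $N-1$ orbitals lie below the pair $l=N$.

The barrier leaves the orbitals $\sin(\pi lx/M)$ unchanged. For $l<M-1$, substitution shows that the cosine partner becomes

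$$
\sin\Big[kx+\frac{\pi(1-u)}2\Big]\quad(0\le x\le M),\qquad k=\frac{\pi(l+u)}M,
$$

where $u\in(0,1)$ solves $\tan[\pi(1-u)/2]=2J\sin k/\Lambda$. Since $u<1$, the pairs keep their order.

The ground state and the first excited state therefore share their lowest $N-1$ orbitals. Their last orbitals, $\phi^g$ and $\phi^e$, satisfy

$$
|\phi^g_x|^2=\frac2M\sin^2\alpha_x,\qquad|\phi^e_x|^2=\frac2M\big[1+O(M^{-1})\big]\sin^2(\alpha_x+\beta_x),
$$

with $\alpha_x=\pi Nx/M$ and $\beta_x=\frac\pi2+\pi u\big(\frac xM-\frac12\big)$. All error terms here and below are uniform in $u$, and hence in $\Lambda$.

*Lower bound.* For large $M$, both orbitals have $\sum_x|\phi_x|^4\le\max_x|\phi_x|^2\le3/M$. We apply Lemma 3 to each of them, starting from the common $(N-1)$-particle determinant. The triangle inequality gives

$$
h^2(P_g,P_e)\le12A/M .
$$

By convexity, the same bound holds if one of the two laws is replaced by the equal mixture.

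The quantity $h^2$ is subadditive over independent images, and the total variation distance is at most $h$. A test with both errors at most $1/4$ needs a total variation distance of at least $1/2$. Hence $S_*\ge M/(48A)$.

*Upper bound.* Let $\Delta_x=|\phi^e_x|^2-|\phi^g_x|^2$. Then

$$
\Delta_x=\frac2M\sin\beta_x\,\sin(2\alpha_x+\beta_x)+O(M^{-2}).
$$

In $\|\Delta\|^2=\sum_x\Delta_x^2$, the rapidly oscillating terms are geometric sums with frequencies $4\pi f+o(1)$. These sums stay bounded because $2f$ is not an integer. The mean of $\sin^2\beta_x$ is at least $\frac12-O(M^{-1})$, so

$$
\|\Delta\|^2=\frac2{M^2}\sum_x\sin^2\beta_x+O(M^{-2})\ge\frac1{2M}
$$

for large $M$.

From each image $Y$ we compute $\sum_x\Delta_xY_x$. Its means in the two eigenstates differ by $\gamma\|\Delta\|^2$. For a determinantal image with kernel $C$, its variance is

$$
\sum_x\Delta_x^2C_{xx}-\sum_{x,y}\Delta_x\Delta_y|C_{xy}|^2\le\|\Delta\|^2,
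$$

because the matrix $(|C_{xy}|^2)$ is positive semidefinite. For the mixture, the mean lies halfway between the two values and the variance is at most $2\|\Delta\|^2$.

We average over $S$ images and place the threshold midway between the two means being compared. By Chebyshev's inequality, each error is at most

$$
\frac{32}{S\gamma^2\|\Delta\|^2}\le\frac{64M}{S\gamma^2}.
$$

Thus $S_*\le\lceil256M/\gamma^2\rceil$. $\square$
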